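\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\one{\mathbf{1}}
\def\U{\mathcal{U}(\omega,\psi)}

\begin{document}

\title[A criterion of continuity]{Sections of functions and a criterion of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider functions of $n$ variables whose sections in the direction of the $k$th axis satisfy a Lipschitz condition with a modulus $\o_k$ and with a constant depending on the line. We find a necessary and sufficient condition on majorants of the rearrangements of these constants under which all such functions are equivalent to continuous ones. The largest possible modulus of continuity and uniform norm are determined up to factors depending only on $n$. Kolyada's theorem on functions of two variables is a special case. We also describe all Lorentz spaces for which this theorem holds, extend it to differences of higher order, and find the best constant in Kolyada's estimate of the uniform norm.
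\end{abstract}

\maketitle

\section{Introduction}

Gagliardo's proof \cite{Ga} of the embedding
$$
W_1^1(\R^n)\subset L^{n/(n-1)}(\R^n)
$$
uses only one property of a function: the $L^\infty$-norms of its sections in the coordinate directions are integrable. The mixed norm spaces arising in this way were investigated by Fournier \cite{Four} and later in \cite{Alg}, \cite{AK}, \cite{CS}. If the sections are smooth rather than just bounded, one may expect continuity in place of integrability. Here we determine exactly when this happens.

Let $n\ge2$ and $\R_+=(0,\infty)$. By a \emph{modulus} we mean a concave increasing homeomorphism of $[0,\infty)$ onto itself, for example $t^\a$ with $0<\a\le1$. Fix moduli $\o_1,\dots,\o_n$. For $x\in\R^n$, let $\hat x_k\in\R^{n-1}$ be obtained by deleting the coordinate $x_k$. For a measurable $f:\R^n\to\R$, the section $f_{\hat x_k}$ is the function $x_k\mapsto f(x)$. With $\Delta_hg(t)=g(t+h)-g(t)$, put
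\begin{equation}\label{phi}
\f_k(\hat x_k)=\sup_{h>0}\frac{\|\Delta_hf_{\hat x_k}\|_\infty}{\o_k(h)}\qquad(k=1,\dots,n).
\end{equation}
These functions are measurable, because rational $h$ give the same supremum.

The non-increasing rearrangement of a measurable function $g$ is
$$
g^*(s)=\inf\{\l\ge0:|\{|g|>\l\}|\le s\}\qquad(s>0).
$$
Thus $g^*(s)\le\l$ if and only if $|\{|g|>\l\}|\le s$. We write $g\in S_0$ if $g$ is finite a.e. and $g^*(s)\to0$ as $s\to\infty$. For $0<p<\infty$ and $0<q\le\infty$, the Lorentz quasinorm $\|g\|_{p,q}$ is the quasinorm of $s^{1/p}g^*(s)$ in $L^q(\R_+,ds/s)$. The spaces $L^{p,q}$ increase with $q$ (see \cite[Ch.~4]{BS}). Inequalities between vectors are understood coordinatewise, and $\one=(1,\dots,1)$. For a continuous $f$ and $\d\in\R_+^n$, let
$$
\o(f;\d)=\sup\{|f(x)-f(x')|:\ |x_k-x_k'|\le\d_k,\ k=1,\dots,n\}.
$$

The earlier results concern the case $n=2$, $\o_1(t)=\o_2(t)=t^\a$. Algervik proved that $f$ is equivalent (that is, equal a.e.) to a bounded and uniformly continuous function $\bar f$ if $\f_1,\f_2$ and the $L^\infty$-norms of the sections belong to $L^p(\R)$ with $1/\a<p<\infty$ (\cite[Theorem 8.13]{Alg}, as quoted in \cite{K}). Kolyada \cite[Theorem 2.1]{K} reached the limiting exponent $p=1/\a$, with $L^{p,1}$ in place of $L^p$. He denoted the resulting space by $\mathcal U_p(\R^2)$, showed that it lies in $S_0$, and obtained the estimates
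\begin{gather}
\|f\|_\infty\le c\,(\|\f_1\|_{p,1}+\|\f_2\|_{p,1}),\label{K1}\\
\o(\bar f;h\one)\le c\int_0^h[\f_1^*(t)+\f_2^*(t)]\,t^{1/p-1}\,dt.\label{K2}
\end{gather}
For $p=1$ his theorem contains Sobolev's theorem on continuity of functions in $W_1^{2,2}(\R^2)$. For $p>1$ he proved that it fails for $L^{p,q}$ with $q>1$. We know of no later improvement of these results.

Estimate \eqref{K2} does not allow better behaviour in one direction to compensate for worse behaviour in another. Our objective is to find all that the rearrangements $\f_1^*,\dots,\f_n^*$ imply about continuity of $f$. Let $\psi_k:\R_+\to[0,\infty)$ be arbitrary non-increasing functions, none of them identically zero. Denote by $\U$ the class of all measurable $f$ on $\R^n$ such that
$$
\f_k^*\le\psi_k\qquad(k=1,\dots,n).
$$

The answer is given by a shortest path problem. For $a\in\R_+^n$, set $\pi(a)=a_1\cdots a_n$ and $\pi_k(a)=\pi(a)/a_k$. By a \emph{curve} we mean a continuous map $\g$ of an interval into $\R_+^n$ with non-decreasing coordinates. Its \emph{length} is the sum of Lebesgue--Stieltjes integrals
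$$
L(\g)=\sum_{k=1}^n\int\psi_k\big(\pi_k(\g(t))\big)\,d\o_k(\g_k(t)).
$$
A curve on $(0,1]$ \emph{issues from the origin} if $\g(0+)=0$. For $\d\in\R_+^n$, put
$$
D(\d)=\inf\{L(\g):\ \g\text{ issues from the origin},\ \g(1)\ge\d\},
$$
and let $D(\infty)=\sup_\d D(\d)$.

In Section 2 we prove the main result. All functions in $\U$ are equivalent to continuous ones if and only if some curve issuing from the origin has finite length. In that case
\begin{equation}\label{main}
\frac{D(\d)}{4n+1}\le\sup_{f\in\U}\o(\bar f;\d)\le20\,D(\d)\qquad(\d\in\R_+^n),
\end{equation}
and otherwise the class contains a function which is not even locally essentially bounded. Estimates \eqref{K1} and \eqref{K2} correspond to one particular curve, the diagonal of $\R_+^2$. In Section 3 we find all Lorentz conditions on $\f_1,\dots,\f_n$ that imply continuity in the case of power moduli. For finite Lorentz exponents $p_k$ we treat also differences of any order, and this gives an extension of Sobolev's theorem in every dimension. In Section 4 we show that the best constant in \eqref{K1} is
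$$
\frac12\,\inf_{s>0}\frac{(\sinh s)^{1/p}}{s}.
$$

\section{Continuity}

We begin with some auxiliary facts. Every modulus $\o$ is subadditive, and
\begin{equation}\label{conc}
\o(Kv)-\o(Ku)\le K[\o(v)-\o(u)]\qquad(0\le u\le v,\ K\ge1).
\end{equation}

A \emph{box} is a product of $n$ bounded intervals. We call $x$ a \emph{regular point} of $f$ if for every $\eta>0$
$$
|\{z\in Q:|f(z)-f(x)|>\eta\}|=o(|Q|)
$$
as the diameter of a box $Q$ centred at $x$ tends to $0$. By the strong density theorem \cite[Ch.~IV]{Saks}, a measurable set has density $1$ with respect to boxes at almost all of its points. Applying this to the sets $\{r<f<r'\}$ with rational $r,r'$, we see that almost all points are regular.

A curve defined on a compact interval has finite length. Hence $D$ is finite either everywhere on $\R_+^n$ or nowhere; we write $D<\infty$ and $D=\infty$, respectively. In the first case $D(\d)\to0$ as $\d\to0$. If $\vee$ denotes the coordinatewise maximum, then
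\begin{equation}\label{join}
L(\g\vee b)\le L(\g)\qquad(b\in\R_+^n).
\end{equation}
Thus, if one curve ends at $b$ and another curve $\g$ starts at a point $\le b$, we can \emph{join} them by continuing the first with $\g\vee b$. The new length is at most the sum of the two lengths, and the new end point dominates both end points.

\begin{teo}\label{Upper}
Assume that $D<\infty$. Then any $f\in\U$ is equivalent to a uniformly continuous function $\bar f$, and
$$
\o(\bar f;\d)\le20\,D(\d)\qquad(\d\in\R_+^n).
$$
If also $f\in S_0$, then $\bar f$ is bounded and $\|f\|_\infty\le20\,D(\infty)$.
\end{teo}

As in \cite{K}, we use only lines on which $\f_k$ does not exceed a suitable value of its rearrangement. We link such lines into a random path. Averaging over paths is a familiar tool for Sobolev type inequalities (see, e.g., \cite{Sem}); here each vertex is chosen according to the function, so that the next line is a good one.

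\begin{proof}
Let $\g$ be a curve of finite length issuing from the origin, with $\g(1)\ge\d$. First we replace it by a staircase. We claim that there are points $\g(1)=a^0\ge a^1\ge\dots$ in $\R_+^n$ tending to $0$ and indices $k_0,k_1,\dots$ such that $a^{j+1}$ differs from $a^j$ only in the coordinate $k_j$, $k_{j+1}\ne k_j$, and
\begin{equation}\label{stair}
\sum_{j=0}^\infty\l_j\,\o_{k_j}(a^j_{k_j})\le4L(\g),\qquad\text{where}\quad\l_j=\psi_{k_j}(\pi_{k_j}(a^j)).
\end{equation}
Put $w_k=\o_k(\g_k(1))$ and choose $1=t_{k,0}>t_{k,1}>\dots$ so that $\o_k(\g_k(t_{k,m}))=2^{-m}w_k$. Then $t_{k,m}\to0$ as $m\to\infty$. List the pairs $(k,m)$, $m\ge1$, in non-increasing order of $t_{k,m}$. Starting from $\g(1)$, at the step $(k,m)$ lower the $k$th coordinate from $\g_k(t_{k,m-1})$ to $\g_k(t_{k,m})$. At this moment the other coordinates are not smaller than those of $\g(t_{k,m})$. Hence the contribution of this step to the sum is at most
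$$
2^{1-m}w_k\,\psi_k\big(\pi_k(\g(t_{k,m}))\big)\le4\int_{t_{k,m+1}}^{t_{k,m}}\psi_k(\pi_k(\g))\,d\o_k(\g_k).
$$
Every direction occurs infinitely often, so each run of consecutive steps in one direction is finite. Merging each run into one step only removes terms from the sum. This proves the claim.

We may assume that $f$ and $\f_k$ are Borel functions. Write $(t,\hat z_k)$ for the point $z$ with the $k$th coordinate replaced by $t$. By Fubini's theorem,
\begin{equation}\label{ae}
|f(t,\hat z_k)-f(z)|\le\f_k(\hat z_k)\,\o_k(|t-z_k|)\quad\text{for a.e. }(z,t)\in\R^{n+1}.
\end{equation}
The set
$$
B_j=\{z\in\R^n:\f_{k_j}(\hat z_{k_j})>\l_j\}
$$
is a cylinder in the direction $k_j$ whose base has measure at most $\pi_{k_j}(a^j)$.

Let $x,x'$ be regular points with $|x_k-x_k'|\le\d_k$ for all $k$. We construct random points $Z^0,Z^1,\dots$ with the following properties:
\begin{itemize}
\item[(a)] $Z^j\notin B_j$ almost surely;
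\item[(b)] for each non-empty $I\subset\{1,\dots,n\}$, the vector $(Z^j_i)_{i\in I}$ has a density not exceeding $\prod_{i\in I}(a_i^j)^{-1}$;
\item[(c)] $\E|Z^j_i-x_i|\le\frac32a^j_i$ for all $i$.
\end{itemize}
Let $Q$ be the box with centre $(x+x')/2$ and side lengths $2a_i^0$. Then $|Q\cap B_0|\le2\pi(a^0)\le|Q|/2$. Therefore a point $Z^0$ uniformly distributed in $Q\setminus B_0$ satisfies (a)--(c).

Suppose that $Z^j$ is defined. Put $k=k_j$, $l=k_{j+1}$, and
$$
F=\{t\in\R:(t,\hat Z^j_k)\in B_{j+1}\}.
$$
The measure $|F|$ is a Borel function of the coordinates $Z_i^j$ with $i\ne k,l$. Since $k\ne l$, the integral of this function over $\R^{n-2}$ equals the measure of the base of $B_{j+1}$. Thus, by (b),
$$
\E|F|\le\pi_l(a^{j+1})\prod_{i\ne k,l}(a_i^j)^{-1}=a_k^{j+1}.
$$
(If $n=2$, then $F$ is the base itself, and the same bound holds.) Given $Z^j$, choose $Z_k^{j+1}$ uniformly in the set
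$$
[x_k-\rho,x_k+\rho]\setminus F,\qquad\rho=\tfrac12\big(a_k^{j+1}+|F|\big),
$$
and leave the other coordinates unchanged. Then (a) holds for $j+1$. This set has measure at least $a_k^{j+1}$. Hence the conditional density of $Z_k^{j+1}$ given $Z^j$ is at most $1/a_k^{j+1}$, which yields (b). Finally, $\E|Z_k^{j+1}-x_k|\le\E\rho\le a_k^{j+1}$, which yields (c).

The pair $(Z^j,Z_k^{j+1})$ has a density, so \eqref{ae} applies to it almost surely. Also, $\E|Z_k^{j+1}-Z_k^j|\le\frac52a_k^j$. Using (a), Jensen's inequality and \eqref{conc}, we get
$$
\E|f(Z^{j+1})-f(Z^j)|\le\l_j\,\E\,\o_k(|Z_k^{j+1}-Z_k^j|)\le\tfrac52\l_j\,\o_k(a_k^j).
$$
By \eqref{stair}, $\E|f(Z^j)-f(Z^0)|\le10L(\g)$ for all $j$.

Fix $R,\eta>0$, and let $Q_j$ be the box with centre $x$ and side lengths $2Ra_i^j$. By (b) and (c), the probability that $|f(Z^j)-f(x)|>\eta$ is at most
$$
\frac{3n}{2R}+(2R)^n\,\frac{|\{z\in Q_j:|f(z)-f(x)|>\eta\}|}{|Q_j|}.
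$$
As $x$ is regular, $f(Z^j)\to f(x)$ in probability. Fatou's lemma gives $\E|f(x)-f(Z^0)|\le10L(\g)$. The distribution of $Z^0$ is the same for $x'$ as for $x$. Hence $|f(x)-f(x')|\le20L(\g)$, and so
$$
|f(x)-f(x')|\le20D(\d).
$$
Thus $f$ is uniformly continuous on the set of its regular points, and its continuous extension $\bar f$ satisfies the required estimate.

A uniformly continuous function in $S_0$ tends to zero at infinity. This implies the last statement.
\end{proof}

Theorem \ref{Upper} is sharp for every choice of the moduli and majorants.

\begin{teo}\label{Lower}
{\rm(i)} Let $D<\infty$. Then for every $\d\in\R_+^n$ the supremum of $\o(f;\d)$ over continuous $f\in\U$ is at least $D(\d)/(4n+1)$. If, in addition, $\psi_k(\infty)=0$ for all $k$, then the supremum of $\|f\|_\infty$ over continuous $f\in\U$ with compact support is at least $D(\infty)/(4n)$.

{\rm(ii)} Let $D=\infty$. Then there exists $f\in\U\cap S_0$ which is essentially unbounded in every neighbourhood of the origin.
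\end{teo}

We need two lemmas. Fix $s_0,c_0>0$ such that $\psi_k\ge c_0$ on $(0,s_0]$ for all $k$.

\begin{lem}\label{Test}
Let $\e,V>0$, $\e^n<V$, and $\e^{n-1}\le s_0$. There exist a curve $\g$ from $\e\one$ to a point $a$ with $\pi(a)=V$ and a continuous non-negative $f\in\U$ with compact support of measure at most $V$, such that $L(\g)\le4nf(0)$. Moreover, for any $\d\in\R_+^n$, the arc of $\g$ up to its first point $\ge\d$ (the whole of $\g$ if there is no such point) has length at most $4n\,\o(f;\d)$.
\end{lem}

\begin{proof}
The function $g_k(a)=2\int_{1/2}^1\psi_k(t\pi_k(a))\,dt$ is continuous on $\R_+^n$ and non-increasing in each variable, and
\begin{equation}\label{gk}
\psi_k(\pi_k(a))\le g_k(a)\le\psi_k(\pi_k(a)/2).
\end{equation}
In the open set $G$ where $\pi(a)<V$ and all $g_k(a)>0$, consider the system
\begin{equation}\label{ode}
\frac{d}{du}\,\o_k(a_k(u))=\frac1{g_k(a(u))}\quad(k=1,\dots,n),\qquad a(0)=\e\one.
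\end{equation}
Peano's theorem, applied in the variables $\o_k(a_k)$, gives a non-continuable solution on some interval $[0,T)$. Its coordinates increase strictly and are bounded by $V\e^{1-n}$. The derivatives in \eqref{ode} are at least $1/g_k(\e\one)$. Hence $T<\infty$, and the limit $a(T)$ exists and lies outside $G$. By \eqref{gk}, the length of $a$ on $[0,u]$ is at most $nu$. If $\pi(a(T))<V$, then $\psi_k(\pi_k(a(T)))=0$ for some $k$. In this case we continue the curve in the direction $k$ until $\pi=V$, which adds no length. This defines $\g$, and $L(\g)\le nT$.

Let $U_k$ be the inverse of $a_k$ on $[\e,a_k(T)]$, extended by $0$ to the left and by $T$ to the right. Set
$$
f(x)=\tfrac14\Big(T-\max_kU_k(4|x_k|)\Big).
$$
Then $f(0)=T/4$, and $f$ is supported in a box with side lengths $a_k(T)/2$. Given $\d$, let $u=\max_kU_k(\d_k)$. We have $\o(f;\d)\ge f(0)-f(\d)\ge u/4$, and either $a(u)\ge\d$ or $u=T$. This proves both estimates of length.

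It remains to check that $f\in\U$. Fix $k$ and let $v=v(\hat x_k)=\max_{i\ne k}U_i(4|x_i|)$. If $v=T$, the section $f_{\hat x_k}$ vanishes. Let $v<T$. On $[v,T)$ the derivative of $\o_k(a_k(u))$ is at least $1/g_k(a(v))$. Therefore
$$
|\max(v,U_k(r))-\max(v,U_k(r'))|\le g_k(a(v))\,|\o_k(r)-\o_k(r')|
$$
for all $r,r'\ge0$. Subadditivity of $\o_k$, \eqref{conc} and \eqref{gk} now give
$$
\f_k(\hat x_k)\le g_k(a(v))\le\psi_k\big(\pi_k(a(v))/2\big).
$$
So $\f_k(\hat x_k)>\psi_k(s)$ is possible only if $v<T$ and $\pi_k(a(v))<2s$. For $v_0<T$, the set $\{\hat x_k:v(\hat x_k)\le v_0\}$ has measure $2^{1-n}\pi_k(a(v_0))$. Thus $\{\f_k>\psi_k(s)\}$ is covered by a nested family of boxes of measure less than $s$, and $\f_k^*(s)\le\psi_k(s)$.
\end{proof}

A limit of curves may run along the boundary of $\R_+^n$. The next lemma deals with this difficulty.

\begin{lem}\label{Limit}
Assume that there are curves $\g^\nu$ of length at most $M<\infty$ leading from $\e_\nu\one$, where $\e_\nu\to0$, to points of the surface $\pi(a)=1$. Then $D<\infty$.
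\end{lem}

\begin{proof}
On these curves $\pi_k(a)\le1/a_k$, so that $\psi_k(\pi_k(a))\ge c_0$ whenever $a_k\ge1/s_0$. As $\o_k$ is unbounded, all the curves lie in one cube $(0,R]^n$, and their end points are $\ge R^{1-n}\one$. Parametrize $\g^\nu$ on $[0,1]$ so that the sum of the coordinates and the length of the initial arc is an affine function of the parameter. Then the coordinates and this length are Lipschitz functions with constant $M'=M+nR$. Passing to a subsequence, we may assume that $\g^\nu\to g$ uniformly. The coordinates of $g$ are non-decreasing, $g(0)=0$, and $g(1)\in\R_+^n$.

Call an index $k$ \emph{accessible} if for each $\eta>0$ there is $b>0$ with the following property: for every $\e>0$, some curve of length at most $\eta$ leads from $\e\one$ to a point whose $k$th coordinate is at least $b$. We shall prove that the set $J$ of inaccessible indices is empty.

Let $\eta>0$. Joining curves, we find $b\in(0,R]$ such that for every $\e>0$ a curve of length at most $\eta$ leads from $\e\one$ to a point $z$ with $z_i\ge b$ for all $i\notin J$. If $J=\{k\}$, we can further increase $z_k$ by $b'$ at the cost of length at most $\psi_k(b^{n-1})\o_k(b')$. For small $b'$ this is less than $\eta$. So $k$ is accessible, a contradiction.

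Suppose that $J$ has at least two elements. Let $t_*<1$ be the largest $t$ such that $g_i(t)=0$ for all $i\in J$. There is $k\in J$, independent of $\eta$, such that $g_k>0$ on $(t_*,1]$. Put $K=(R/b)^n$ and choose $t'\in(t_*,1]$ with $KM'(t'-t_*)\le\eta$. Given $\e$, take $\nu$ so large that $K\g_i^\nu(t_*)\le\e$ for $i\in J$ and $\g_k^\nu(t')\ge g_k(t')/2$. Define a curve $\zeta$ on $[t_*,t']$ by
$$
\zeta_i=z_i\quad(i\notin J),\qquad\zeta_i=\max(z_i,K\g_i^\nu)\quad(i\in J).
$$
It starts at $z$. For $i\in J$ the product $\pi_i(\zeta)$ contains at least one factor with index in $J$, and hence
$$
\pi_i(\zeta)\ge K(b/R)^n\pi_i(\g^\nu)=\pi_i(\g^\nu).
$$
By \eqref{conc}, $L(\zeta)\le KM'(t'-t_*)\le\eta$. Moreover, $\zeta_k(t')\ge g_k(t')/2$, and this bound does not depend on $\e$. Again $k$ is accessible, a contradiction.

Thus all indices are accessible. Consequently, there are numbers $b_j\downarrow0$ and curves $\zeta^j$ of length at most $2^{-j}$ leading from $b_{j+1}\one$ to points $z^j\ge b_j\one$. If $\rho^{n-1}\le s_0$, then a curve from $b_{j+1}\one$ that leaves $(0,\rho]^n$ has length at least $c_0\min_k[\o_k(\rho)-\o_k(b_{j+1})]$. It follows that $z^j\to0$. Let $w^j$ be the coordinatewise supremum of $z^j,z^{j+1},\dots$; then $w^j\to0$. The curve $\zeta^j\vee w^{j+1}$ leads from $w^{j+1}$ to $w^j$. By \eqref{join}, these curves together form a curve of finite length issuing from the origin.
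\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
(i) Take $\g$ and $f$ from Lemma \ref{Test}. If $\g$ has no point $\ge\d$, continue it by raising to $\d_k$, one at a time, the coordinates that are smaller than $\d_k$. While the $k$th coordinate is raised, we have $\pi_k\ge V/\d_k$. In both cases, joining curves gives
$$
D(\d)\le D(\e\one)+4n\,\o(f;\d)+\sum_{k=1}^n\psi_k(V/\d_k)\,\o_k(\d_k).
$$
Let $\e\to0$ and $V\to\infty$. The first term on the right tends to $0$. The last one tends to $f_0(\d)-f_0(0)$, where $f_0(x)=\sum_k\psi_k(\infty)\o_k(|x_k|)$. Since $f_0\in\U$, the first statement follows. If all $\psi_k(\infty)=0$, then $f_0=0$, and the second statement follows from $\o(f;\d)\le\|f\|_\infty$.

(ii) Apply Lemma \ref{Test} with $V=1$ and $\e\to0$. By Lemma \ref{Limit}, the lengths of the curves obtained are unbounded. Hence there are continuous non-negative $f_j\in\U$ with supports of measure at most $1$ and with $f_j(0)\ge8^j$. Set
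$$
f(x)=\sum_{j=1}^\infty4^{-j}f_j(2^jx).
$$
The measures of the supports of the terms have a finite sum. So the series converges a.e. and $f\in S_0$. The $j$th term is continuous and is at least $2^j$ at the origin, so $f$ is essentially unbounded near the origin. If $\f_{k,j}$ are the functions \eqref{phi} for $f_j$, then by \eqref{conc}
$$
\f_k(\hat x_k)\le\sum_{j=1}^\infty2^{-j}\f_{k,j}(2^j\hat x_k)\le\sup_j\f_{k,j}(2^j\hat x_k)\quad\text{a.e.}
$$
Therefore $|\{\f_k>\psi_k(s)\}|\le\sum_j2^{-j(n-1)}s\le s$, and $f\in\U$.
\end{proof}

Theorems \ref{Upper} and \ref{Lower} give the criterion stated in the Introduction, together with \eqref{main}.

\begin{rem}
If $\o_k=\o$ and $\psi_k=\psi$ for all $k$, then
$$
\int_0^h\psi(t^{n-1})\,d\o(t)\le D(h\one)\le n\int_0^h\psi(t^{n-1})\,d\o(t).
$$
The upper bound is the length of the diagonal. For the lower bound, put $m=\max_k\g_k$ and note that $\pi_k(\g)\le m^{n-1}$ and $d\o(m)\le\sum_kd\o(\g_k)$. In particular, \eqref{K2} has the exact order for every common majorant of $\f_1^*$ and $\f_2^*$. For different majorants the diagonal may have infinite length although $D<\infty$, as the next section shows.
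\end{rem}

\section{Embeddings}

Let $\a_k>0$ and $0<p_k,q_k\le\infty$. If $p_k=\infty$, then $L^{p_k,q_k}$ means $L^\infty$. Put $S=\{k:p_k<\infty\}$ and, for $k\in S$,
$$
\s_k=\frac1{1+\a_kp_k},\qquad\b_k=p_k\s_k,\qquad\theta_k=\frac{\b_k}{\sum_{i\in S}\b_i}.
$$
With $\s=\sum_{k\in S}\s_k$, consider the condition
\begin{equation}\label{cond}
\s<1,\qquad\text{or}\qquad\s=1\ \text{ and }\ \sum_{k\in S}\frac{\theta_k}{q_k}\ge1.
\end{equation}
In this section, constants $c$ depend only on $n$, the exponents, and the orders of differences.

\begin{teo}\label{Lorentz}
Let $\o_k(t)=t^{\a_k}$, $0<\a_k\le1$. If \eqref{cond} holds, then any $f\in S_0(\R^n)$ with $\f_k\in L^{p_k,q_k}(\R^{n-1})$, $k=1,\dots,n$, is equivalent to a bounded and uniformly continuous function. If, moreover, all $p_k$ are finite and $\s=1$, then
\begin{equation}\label{mult}
\|f\|_\infty\le c\prod_{k=1}^n\|\f_k\|_{p_k,q_k}^{\theta_k}.
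\end{equation}
If \eqref{cond} fails, then some $f\in S_0(\R^n)$ with $\f_k\in L^{p_k,q_k}$ for all $k$ is essentially unbounded near the origin.
\end{teo}

For equal exponents the limiting space is $L^{(n-1)/\a,1}(\R^{n-1})$. For $n=2$ and $\a_1=\a_2=1$ it is enough that $\f_1\in L^p$ and $\f_2\in L^{1/p}$ for some $0<p<\infty$. Infinite exponents do not behave as limits of finite ones. For instance, if $n=3$, all $\a_k=1$, $\f_1\in L^\infty$ and $\f_2,\f_3\in L^{1,q}$, then the exact condition is $q\le1$, whereas the limiting values $\b_1=1$, $q_1=\infty$ would give $q\le1/2$.

The required curve is constructed by passing to slowly varying majorants and balancing the contributions of the variables. Both devices come from the theory of anisotropic embeddings (cf.\ \cite{KP}).

\begin{lem}\label{Balance}
Let $\a_k>0$, let all $p_k$ be finite, and assume \eqref{cond}. Let $\psi_k\in L^{p_k,q_k}(\R_+)$. Then there is a curve $\g$ on $\R$ such that $\pi(\g(\tau))=e^\tau$, the functions $\ln\g_k$ are Lipschitz with $0<c'\le(\ln\g_k)'\le1$ a.e., and the function
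$$
H(\tau)=\sum_{k=1}^n\g_k(\tau)^{\a_k}\,\psi_k\big(\pi_k(\g(\tau))\big)
$$
satisfies $\int_{-\infty}^0H\,d\tau+\sum_{j\le0}H(j)<\infty$. If $\s=1$, then
\begin{equation}\label{H}
\int_\R H\,d\tau+\sum_{j\in\mathbb Z}H(j)\le c\prod_{k=1}^n\|\psi_k\|_{p_k,q_k}^{\theta_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $\s=1$. Increasing the $q_k$, we may assume that $\sum\theta_k/q_k=1$. Put $\varkappa=\min_k\s_k/6$, $\eta=\varkappa/(2\max_k\b_k)$, and
$$
h_k(u)=e^{u/p_k}\psi_k(e^u),\qquad E_k(\tau)=\sup_{u\in\R}e^{-\eta|u-\tau|}h_k(u).
$$
Since $h_k(u)\le e^{1/p_k}h_k(v)$ for $u-1\le v\le u$, for finite $q_k$ we have
$$
E_k(\tau)^{q_k}\le c\int_\R e^{-\eta q_k|v-\tau|}h_k(v)^{q_k}\,dv.
$$
Hence $\|E_k\|_{q_k}\le c\|\psi_k\|_{p_k,q_k}$, which is also obvious for $q_k=\infty$. The function $l_k=\ln E_k$ is finite and Lipschitz with constant $\eta$.

For $\tau\in\R$, consider the following system for $\xi\in\R^n$:
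\begin{equation}\label{fix}
\xi_k=\s_k\tau+\b_k\Big(\sum_{i=1}^n\theta_il_i(\tau-\xi_i)-l_k(\tau-\xi_k)\Big).
\end{equation}
The right-hand side is a contraction in the maximum norm, with constant $\varkappa$. So there is a unique solution $\xi(\tau)$, and summation gives $\sum\xi_k=\tau$. Its increments satisfy
$$
|\Delta\xi_k-\s_k\Delta\tau|\le\varkappa\big(|\Delta\tau|+\max_i|\Delta\xi_i|\big).
$$
This gives first $\max_i|\Delta\xi_i|\le2|\Delta\tau|$ and then $\xi_k'\ge\s_k-3\varkappa\ge\s_k/2$. As $\sum\xi_k'=1$, we also get $(1-\s_k)/2\le1-\xi_k'\le1$.

Set $\g_k=e^{\xi_k}$. Note that $\a_k+1/p_k=1/\b_k$ and $1/p_k=\s_k/\b_k$. By \eqref{fix},
$$
\g_k^{\a_k}\psi_k(\pi_k(\g))\le\exp\Big(\frac{\xi_k-\s_k\tau}{\b_k}+l_k(\tau-\xi_k)\Big)=\prod_{i=1}^nE_i(\tau-\xi_i(\tau))^{\theta_i}.
$$
By H\"older's inequality and the substitutions $u=\tau-\xi_i(\tau)$, the integral of the last product over $\R$ is at most $c\prod\|E_i\|_{q_i}^{\theta_i}$. Its logarithm is Lipschitz with constant $\eta$, so its sum over the integers has the same bound. This proves \eqref{H}.

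If $\s<1$, choose $\tilde p_k<p_k$ with $\sum(1+\a_k\tilde p_k)^{-1}=1$ and apply the case already proved to $\psi_k\chi_{(0,1)}\in L^{\tilde p_k,1}$. This suffices, because $\pi_k(\g(\tau))\to0$ as $\tau\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lorentz}]
Assume \eqref{cond} and put $\psi_k=\f_k^*+\eta\chi_{(0,1)}$, $\eta>0$. If all $p_k$ are finite, then the length of the curve from Lemma \ref{Balance} on any interval is at most the integral of $H$ over this interval. Theorem \ref{Upper} gives the first statement and, as $\eta\to0$, inequality \eqref{mult}.

If some $p_k$ are infinite, we obtain $D<\infty$ from Lemma \ref{Limit}. Starting at $\e\one$, $\e<1$, raise the coordinates with $k\notin S$ to $1$. This takes length at most $\sum_{k\notin S}\psi_k(0+)<\infty$. If $S$ is empty, we are done. If $S=\{k\}$, raise the remaining coordinate to $1$, which takes length at most $\psi_k(1)$. Otherwise take the curve $\g$ given by Lemma \ref{Balance} in $\R_+^S$, and move the remaining coordinates along $\g\vee\e\one$ until $\pi=1$. In each case the total length is bounded independently of $\e$.

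Now suppose that \eqref{cond} fails; then $S$ has at least two elements. First let all $p_k$ be finite and $\s=1$. Choose $\nu_k>1/q_k$ with $\sum\theta_k\nu_k=1$, and set
$$
a_k^j=e^{-\s_kj}j^{\b_k(\nu_k-1)},\qquad s_k^j=\pi_k(a^j).
$$
Then $\pi(a^j)=e^{-j}$ and
$$
A_k^j:=j^{-1}(a_k^j)^{-\a_k}=j^{-\nu_k}(s_k^j)^{-1/p_k}.
$$
As $j\to\infty$, the ratios of consecutive terms of $a_k^j$, $s_k^j$ and $1/A_k^j$ have limits in $(0,1)$. Take $j_0$ so that these sequences decrease for $j\ge j_0$. Let $\phi\in C_0^\infty((-\frac12,\frac12)^n)$ be non-negative and equal to $1$ near the origin, and put
\begin{equation}\label{example}
f(x)=\sum_{j\ge j_0}\frac1j\,\phi\Big(\frac{x_1}{a_1^j},\dots,\frac{x_n}{a_n^j}\Big).
\end{equation}
This function is integrable, has compact support, and tends to infinity at the origin. We have $\f_k\le c\sum_jA_k^j\chi_{P_k^j}$, where $P_k^j\subset\R^{n-1}$ are nested boxes of measure $s_k^j$. Hence
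$$
s^{1/p_k}\f_k^*(s)\le c\,j^{-\nu_k}\qquad(s_k^{j+1}\le s<s_k^j),
$$
and $\f_k\in L^{p_k,q_k}$. If $\s>1$, choose finite $\tilde p_k>p_k$ with $\sum(1+\a_k\tilde p_k)^{-1}=1$ and use \eqref{example} with these exponents and $\nu_k=1$. Then $\f_k$ belongs to $L^{\tilde p_k,\infty}$ and has bounded support, so again $\f_k\in L^{p_k,q_k}$.

Finally, let some $p_k$ be infinite. Construct the function \eqref{example} on $\R^S$, and let $\psi_k$, $k\in S$, be the rearrangements of its functions $\f_k$. By Theorem \ref{Upper}, all curves in $\R_+^S$ issuing from the origin have infinite length. Set $\psi_k=\chi_{(0,1)}$ for $k\notin S$. Projection onto $\R_+^S$ does not increase the length of a curve lying in $(0,1]^n$. Hence $D=\infty$ in $\R_+^n$ as well, and Theorem \ref{Lower}(ii) provides the required function.
\end{proof}

We turn to smoothness of higher order. Let $m_k$ be integers and $0<\a_k\le m_k$. For the rest of this section, $f$ is locally integrable and
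\begin{equation}\label{phim}
\f_k(\hat x_k)=\sup_{h>0}h^{-\a_k}\|\Delta_h^{m_k}f_{\hat x_k}\|_\infty.
\end{equation}

\begin{teo}\label{Higher}
If all $p_k$ are finite, then all statements of Theorem \ref{Lorentz} hold for locally integrable $f$ and the functions \eqref{phim}, with arbitrary $0<\a_k\le m_k$.
\end{teo}

\begin{proof}
Example \eqref{example} applies without change. So assume \eqref{cond}.

We use two facts about polynomials. By Whitney's theorem \cite{Wh}, for a continuous $g$ on $\R$ and a bounded interval $I$ there is a polynomial $P$ of degree less than $m$ with
$$
\|g-P\|_{L^\infty(I)}\le c_m\sup_{0<h\le|I|}\|\Delta_h^mg\|_\infty.
$$
Mollification extends this to locally integrable $g$. Next, let $\mathcal P$ be the space of polynomials of degree less than $m_k$ in $x_k$ for each $k$. For $P\in\mathcal P$ and a box $Q$,
\begin{equation}\label{remez}
|\{x\in Q:|P(x)|\le\l\}|\ge|Q|/2\quad\text{implies}\quad\sup_Q|P|\le c\l.
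\end{equation}
Indeed, one may take for $Q$ the unit cube and argue by compactness, since the zero set of a non-zero polynomial has measure zero.

We claim that for any box $Q$ with side lengths $a_1,\dots,a_n$ there is $P\in\mathcal P$ such that
\begin{equation}\label{local}
|f-P|\le c\sum_{k=1}^na_k^{\a_k}\f_k^*(c_1\pi_k(a))
\end{equation}
on $Q$ outside a set of measure at most $|Q|/10$. Here $c_1>0$ depends only on $n$ and the $m_k$. Divide the $k$th side into $2m_k$ equal parts and choose a node uniformly in every second part, all nodes being independent. Let $\Lambda_k$ be Lagrange interpolation in the variable $x_k$ at these $m_k$ nodes. Its fundamental polynomials are bounded on the $k$th side by a constant. For $P=\Lambda_1\cdots\Lambda_nf$ we have
$$
f-P=\sum_{k=1}^n\Lambda_1\cdots\Lambda_{k-1}(f-\Lambda_kf).
$$
Let $x$ be uniform in $Q$ and independent of the nodes. At $x$, the $k$th term is bounded by $c\max_z|(f-\Lambda_kf)(z)|$, where $z$ runs over the points obtained from $x$ by replacing its first $k-1$ coordinates with nodes. The coordinate $z_k$ and the nodes of $\Lambda_k$ have densities and are independent of $\hat z_k$. So Whitney's theorem gives, almost surely,
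$$
|(f-\Lambda_kf)(z)|\le c\,a_k^{\a_k}\f_k(\hat z_k).
$$
The density of $\hat z_k$ is at most $c/\pi_k(a)$. Hence $\f_k(\hat z_k)>\f_k^*(c_1\pi_k(a))$ with probability at most $cc_1$. For small $c_1$, inequality \eqref{local} therefore fails at $x$ with probability at most $1/10$. By Fubini's theorem, some choice of the nodes proves the claim.

Apply Lemma \ref{Balance} to $\psi_k(s)=\f_k^*(c_1s)+\eta\chi_{(0,1)}(s)$, $\eta>0$. For $j\in\mathbb Z$, let $Q_j(x)$ be the box with centre $x$ and side lengths $\g_k(j)$, and let $P_{j,x}$ be the polynomial given by the claim. These boxes increase with $j$, and $|Q_j(x)|=e^j$. Since $(1+e)/10<1/2$, it follows from \eqref{local} and \eqref{remez} that on $Q_j(x)$
\begin{gather}
|P_{j,x}-P_{j+1,x}|\le c\,[H(j)+H(j+1)],\notag\\
|P_{j,x}|\le c\,[H(j)+f^*(e^j/10)].\label{P}
\end{gather}
Thus $\bar f(x)=\lim_{j\to-\infty}P_{j,x}(x)$ exists for every $x$, and
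\begin{equation}\label{tail}
|\bar f(x)-P_{j,x}(x)|\le c\sum_{i\le j}H(i).
\end{equation}
Applying \eqref{remez} to $P_{j,x}-f(x)$, we see that $\bar f(x)=f(x)$ at regular points. By \eqref{P} and \eqref{tail}, $\bar f$ is bounded. If $\s=1$, we let $j\to+\infty$ and then $\eta\to0$, and obtain \eqref{mult} from \eqref{H}.

Fix $j$. If $|x-x'|$ is small enough, then $x'\in Q_j(x)$ and $|Q_j(x)\cap Q_j(x')|\ge\frac7{10}e^j$. Hence $|P_{j,x}-P_{j,x'}|\le cH(j)$ on $Q_j(x)$. By \eqref{P}, the Lipschitz constant of $P_{j,x}$ on $Q_j(x)$ is bounded uniformly in $x$. Together with \eqref{tail}, this gives
$$
\lim_{\d\to0}\o(\bar f;\d)\le c\sum_{i\le j}H(i).
$$
Letting $j\to-\infty$, we conclude that $\bar f$ is uniformly continuous.
\end{proof}

\begin{rem}
Let $l_k$ be positive integers with $\sum1/l_k=1$. Suppose that $f$ and its pure weak derivatives $D_k^{l_k}f$ belong to $L^1(\R^n)$. For $\a_k=m_k=l_k-1$ we have $\|\f_k\|_1\le\|D_k^{l_k}f\|_1$, because $\|g^{(l-1)}\|_\infty\le\|g^{(l)}\|_1$ for $g\in W_1^l(\R)$. If $p_k=q_k=1$, then $\s_k=\theta_k=1/l_k$. Thus Theorem \ref{Higher} contains the classical embedding of $W_1^{l_1,\dots,l_n}(\R^n)$ into the space of bounded continuous functions (see \cite[\S10]{BIN}).
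\end{rem}

\section{Best constant}

We return to the setting of \cite{K}. Let $n=2$, $1\le p<\infty$, $\a=1/p$, and let $\f_1(y)$, $\f_2(x)$ be defined by \eqref{phi} with $\o_1(t)=\o_2(t)=t^\a$. Put
$$
\kappa_p=\inf_{s>0}\frac{(\sinh s)^\a}{s}.
$$
Then $\kappa_1=1$, and for $p>1$ the infimum is attained at the positive root of $s=p\tanh s$.

\begin{teo}\label{Best}
If $f\in S_0(\R^2)$ and $\f_1,\f_2\in L^{p,1}(\R)$, then
\begin{equation}\label{best}
\|f\|_\infty\le\kappa_p\,\|\f_1\|_{p,1}^{1/2}\|\f_2\|_{p,1}^{1/2}.
\end{equation}
The constant $\kappa_p$ cannot be decreased, and the best constant in \eqref{K1} on $\mathcal U_p(\R^2)$ is $\kappa_p/2$.
\end{teo}

Here the lines have to be chosen without any loss. The following lemma does this.

\begin{lem}\label{Lines}
Let $\f:\R\to[0,\infty]$ be lower semicontinuous, let $\f^*$ be finite, and let $0<t_0<\dots<t_N$. There exist random variables $Y_0,\dots,Y_N$ such that
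$$
\f(Y_j)\le\f^*(t_j),\qquad\E|Y_0|\le\frac{t_0}2,\qquad\E|Y_{j+1}-Y_j|\le\frac{t_{j+1}-t_j}2.
$$
\end{lem}

\begin{proof}
Let $-u_i\le0\le v_i$ be the points of the closed set $\{\f\le\f^*(t_i)\}$ nearest to the origin on either side. The sequences $u_i$ and $v_i$ are non-decreasing, and $u_i+v_i\le t_i$. Define $M$ on $[0,N]$ by linear interpolation of the values $M(i)=u_i+v_i$. Let $r_j$ be the largest $r\in[0,N]$ with $M(r)\le t_j$. Then $r_j$ is non-decreasing in $j$, $r_j\ge j$, and $M(r_j)=\min(t_j,M(N))$.

Let $\vartheta$ be uniform on $[0,1)$ and put $i_j=\lfloor r_j+\vartheta\rfloor$. Then $j\le i_j\le N$, $i_j\le i_{j+1}$, and $\E M(i_j)=M(r_j)$. Independently of $\vartheta$ and with equal probabilities, set either $Y_j=v_{i_j}$ for all $j$ or $Y_j=-u_{i_j}$ for all $j$. Then $\f(Y_j)\le\f^*(t_j)$, $2\E|Y_0|=M(r_0)\le t_0$, and
$$
2\E|Y_{j+1}-Y_j|=M(r_{j+1})-M(r_j)\le t_{j+1}-t_j.
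$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Best}]
By Theorem \ref{Lorentz}, we may assume that $f$ is bounded and continuous. Then $\f_1$ and $\f_2$ are lower semicontinuous. By translation, it is enough to estimate $|f(0,0)|$. Fix $s,\l>0$ and $\tau\in\R$, and put
$$
x_j=\l e^{\tau+2js},\qquad y_j=\l^{-1}e^{\tau+(2j+1)s}\qquad(j\in\mathbb Z).
$$
Then
$$
\frac{x_{j+1}-x_j}2=\l^2y_j\sinh s,\qquad\frac{y_{j+1}-y_j}2=\l^{-2}x_{j+1}\sinh s.
$$
For $|j|\le N$, let $X_j$ be given by Lemma \ref{Lines} for $\f_2$ and the numbers $x_j$, and let $Y_j$ be given by it for $\f_1$ and the numbers $y_j$. We pass from $(X_j,Y_j)$ to $(X_{j+1},Y_{j+1})$ through $(X_{j+1},Y_j)$. By Jensen's inequality,
$$
\E|f(X_{-N},Y_{-N})|\le\E|f(X_N,Y_N)|+W(\tau),
$$
where
$$
W(\tau)=(\sinh s)^\a\sum_{j\in\mathbb Z}\big[\l^{2\a}y_j^\a\f_1^*(y_j)+\l^{-2\a}x_j^\a\f_2^*(x_j)\big].
$$
As $N\to\infty$, the point $(X_{-N},Y_{-N})$ tends to the origin in probability. Further, let $t=y_N$. The points $(x,y)$ of the square $[X_N,X_N+2t]\times[Y_N,Y_N+2t]$ with $\f_2(x)\le\f_2^*(t)$ form a set of measure at least $2t^2$. At one of them $|f|\le f^*(t^2)$. Reaching it from $(X_N,Y_N)$ through $(x,Y_N)$, we get
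$$
|f(X_N,Y_N)|\le f^*(t^2)+(2t)^\a[\f_1^*(t)+\f_2^*(t)].
$$
The right-hand side tends to $0$ as $N\to\infty$. Thus $|f(0,0)|\le W(\tau)$ for every $\tau$. Averaging over $\tau\in[0,2s]$ gives
$$
|f(0,0)|\le\frac{(\sinh s)^\a}{2s}\big(\l^{2\a}\|\f_1\|_{p,1}+\l^{-2\a}\|\f_2\|_{p,1}\big).
$$
Taking the infimum over $\l$ and $s$, we obtain \eqref{best}.

To prove sharpness, let
$$
G(u)=\begin{cases}0,&u\le-p,\\(u+p)^2/(4p),&|u|\le p,\\u,&u\ge p,\end{cases}
\qquad F(x,y)=\ln|y|+G(\ln|x/y|).
$$
Since $G(u)-G(-u)=u$, we have $F(x,y)=F(y,x)$. Moreover,
\begin{equation}\label{F}
0\le F(x,y)-\ln\max(|x|,|y|)\le p/4,
\end{equation}
with equality on the left if $\big|\ln|x/y|\big|\ge p$. So $F$ extends continuously to $\R^2\setminus\{0\}$. We claim that for $y>0$ and $0\le x<x'$
\begin{equation}\label{holder}
0\le\kappa_p\,[F(x',y)-F(x,y)]\le\Big(\frac{x'-x}{2y}\Big)^\a.
\end{equation}
As $F(\cdot,y)$ is constant on $[0,ye^{-p}]$, we may assume that $x\ge ye^{-p}$. Write $x=ye^{w-s}$ and $x'=ye^{w+s}$. Since $0\le G'(u)\le(1+\a u)/2$ for $u\ge-p$,
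$$
0\le F(x',y)-F(x,y)\le s(1+\a w)\le se^{\a w}\le\kappa_p^{-1}(e^w\sinh s)^\a.
$$
This is \eqref{holder}.

For $R>0$ put $f_R=\kappa_p\min\{R,\max(R-F,0)\}$ and $f_R(0,0)=\kappa_pR$. By \eqref{F}, $f_R$ is continuous, vanishes if $\max(|x|,|y|)\ge e^R$, and does not depend on $y$ in the strip $|y|\le e^{-2p}$. Using \eqref{holder} and symmetry, we find that for $f_R$
$$
\f_1^*(t)=\f_2^*(t)\le\max(t,2e^{-2p})^{-\a}\chi_{(0,2e^R)}(t).
$$
Hence $f_R\in\mathcal U_p(\R^2)$ and $\|\f_1\|_{p,1}=\|\f_2\|_{p,1}\le R+3p$, while $\|f_R\|_\infty=\kappa_pR$. Letting $R\to\infty$, we see that the constant in \eqref{best} is at least $\kappa_p$ and the constant in \eqref{K1} is at least $\kappa_p/2$. Finally, \eqref{K1} with $c=\kappa_p/2$ follows from \eqref{best} by the inequality between the geometric and arithmetic means.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alg} R. Algervik, \emph{Embedding Theorems for Mixed Norm Spaces and Applications}, Dissertation, Karlstad University, 2010.

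\bibitem{AK} R. Algervik and V.I. Kolyada, \emph{On Fournier--Gagliardo mixed norm spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{36} (2011), 493--508.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{BIN} O.V. Besov, V.P. Il'in, and S.M. Nikol'skii, \emph{Integral Representations of Functions and Imbedding Theorems}, Vol.~I, Winston, Washington, D.C., 1978.

\bibitem{CS} N. Clavero and J. Soria, \emph{Mixed norm spaces and rearrangement invariant estimates}, arXiv:1402.6460.

\bibitem{Four} J. Fournier, \emph{Mixed norms and rearrangements: Sobolev's inequality and Littlewood's inequality}, Ann. Mat. Pura Appl. \textbf{148} (1987), 51--76.

\bibitem{Ga} E. Gagliardo, \emph{Propriet\`a di alcune classi di funzioni in pi\`u variabili}, Ricerche Mat. \textbf{7} (1958), 102--137.

\bibitem{K} V.I. Kolyada, \emph{Sections of functions and Sobolev-type inequalities}, Proc. Steklov Inst. Math. \textbf{284} (2014), 192--203; arXiv:1402.7192.

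\bibitem{KP} V.I. Kolyada and F.J. P\'erez, \emph{Estimates of difference norms for functions in anisotropic Sobolev spaces}, Math. Nachr. \textbf{267} (2004), 46--64.

\bibitem{Saks} S. Saks, \emph{Theory of the Integral}, 2nd ed., Monografie Matematyczne 7, Warszawa--Lw\'ow, 1937.

\bibitem{Sem} S. Semmes, \emph{Finding curves on general spaces through quantitative topology, with applications to Sobolev and Poincar\'e inequalities}, Selecta Math. (N.S.) \textbf{2} (1996), 155--295.

\bibitem{Wh} H. Whitney, \emph{On functions with bounded $n$th differences}, J. Math. Pures Appl. \textbf{36} (1957), 67--95.

\end{thebibliography}

\end{document}
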